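# A short proof of the Berkman–Borovik theorem on generically sharply multiply transitive actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkman and Borovik proved that a group of finite Morley rank acting generically sharply $m$-transitively on a connected abelian group of rank $n\le m$ without involutions is $\mathrm{GL}_n(F)$ acting on $F^n$. Their proof depends on the classification theory of simple groups of finite Morley rank. We give a direct proof that finds the elementary matrices inside the group. Apart from the basic properties of rank and degree, it quotes only two classical facts: connected groups of rank 1 are abelian, and infinite fields of finite Morley rank are algebraically closed.

## 1. Introduction

We work in a structure of finite Morley rank. Actions on groups are definable and by automorphisms. A definable subset of $X$ is *generic* if it has the same rank as $X$. An action of $G$ on a connected group $V$ is *generically sharply $m$-transitive* if $G$ has a generic orbit on $V^m$ whose points have trivial stabilisers.

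**Theorem** (Berkman and Borovik [3, Theorem 1]). *Let $G$ and $V$ be groups of finite Morley rank, where $V$ is connected, abelian, without involutions, and of rank $n\ge1$. Suppose that $G$ acts definably and generically sharply $m$-transitively on $V$, with $m\ge n$. Then $m=n$, and there is an algebraically closed field $F$ such that $V\cong F^n$, $G\cong\mathrm{GL}_n(F)$, and the action is the natural one.*

### Previous work

The theorem is a case of a problem of Borovik and Cherlin [7, Problem 13]. The only earlier proof I know is that of [3]. It treats torsion-free $V$ by the Loveys–Wagner linearisation theorem [10]. Otherwise it argues by induction on $n$, starting from Deloro's classification of actions on groups of rank 2 [9], and constructs a torus of rank $n$. It then identifies $G$ by the theorem on pseudoreflection actions in [2]. The proof of that theorem uses signalizer functors, a theorem on strongly embedded subgroups, and the Generic Identification Theorem for simple groups [1].

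Berkman and Borovik later removed the sharpness hypothesis and the restriction on involutions [4, 5]; see their survey [6]. These extensions rely on the theorem above. In particular, [4] proves that the action is generically sharp and then quotes [3].

### What is new

The statement is due to Berkman and Borovik; the contribution here is the proof. It uses none of the results just listed, and it has no induction on $n$. Two observations replace them. Fix a point $(v_1,\dots,v_n)$ of the generic orbit.

1. The stabiliser of $v_2,\dots,v_n$ is connected and contains an involution negating $v_1$. The centraliser of this involution in the stabiliser is therefore infinite. It supplies both the field $F$ and the matrices $\operatorname{diag}(\lambda,1,\dots,1)$.
2. Every matrix in $\mathrm{GL}_n(\mathbb Z)$ gives an element of $G$. The relations between these elements force the elementary integer matrices to act $F$-linearly.

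These two families of elements generate $\mathrm{GL}_n(F)$, and a comparison of ranks finishes the proof.

Some ingredients are borrowed, and all of these are proved below. Step 1 applies to $\mathrm{GL}_m(\mathbb Z)$ the argument used for signed permutations in [3, Lemma 3.1]. The eigenspace decomposition in Step 2 appears in [2, 3]. The remark on nilpotent endomorphisms in Step 4 is folklore; compare [4, §3.2]. The two lemmas of Section 2 are standard.

## 2. Preliminaries

We use the following basic properties of rank and degree [8, Chapters 4 and 5].

- Definable bijections preserve rank and degree. Rank is additive, so the rank of a group is the rank of an orbit plus the rank of the stabiliser.
- A definable group is connected if and only if it has degree 1. In a connected group, two generic subsets have generic intersection, and a definable subgroup of full rank is the whole group.
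- Finite direct products and definable homomorphic images of connected groups are connected. A nontrivial connected group is infinite.

In particular, in a connected group of rank 1, every infinite definable subset is cofinite and every infinite definable subgroup is the whole group.

We quote two further results.

**Fact A** (Reineke [12]). *A connected group of Morley rank 1 is abelian.*

**Fact B** (Macintyre [11]). *An infinite field of finite Morley rank is algebraically closed.*

The first lemma is the rank 1 case of Zilber's field theorem [8, Theorem 9.1].

**Lemma 1.** *Let a connected abelian group $T$ act nontrivially on a connected abelian group $U$ of rank 1. Let $F$ be the subring of $\operatorname{End}(U)$ generated by the image of $T$. Then $F$ is a definable algebraically closed field, $U$ is a one-dimensional $F$-space, and the image of $T$ is $F^\times$. In particular, $T$ fixes no nonzero element of $U$.*

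*Proof.* Choose $x\in U$ not fixed by $T$. Since $T$ is connected, the orbit $Tx$ is infinite, hence cofinite. For each $y\in U$ the sets $Tx$ and $y-Tx$ meet, so $y=ax+bx$ for some $a,b\in T$. Thus the map $F\to U$, $f\mapsto fx$, is onto. It is injective because $F$ is commutative: if $fx=0$, then $fU=fFx=Ffx=0$. Identify $F$ with $U$ by this map. Multiplication becomes $(ax+bx,\,z)\mapsto az+bz$, which is definable.

If $f\ne0$, then $fU$ is a nonzero connected definable subgroup, so $fU=U$ and hence $fF=F$. Therefore $F$ is a field, and it is algebraically closed by Fact B. The image of $T$ is a cofinite subgroup of the infinite group $F^\times$, so it equals $F^\times$. ∎

**Lemma 2.** *An involution $e$ in a connected group $H$ of finite Morley rank has infinite centraliser.*

*Proof.* Otherwise its conjugacy class $I$ is generic in $H$. Then $I\cap eI$ is generic, hence infinite. For $x\in I\cap eI$, the elements $e$, $x$ and $ex$ are all involutions, so $x$ commutes with $e$. This is a contradiction. ∎

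## 3. Proof of the theorem

Let $A\subseteq V^m$ be the generic orbit, and fix $v=(v_1,\dots,v_m)\in A$. Each $v_i$ is nonzero, since otherwise $\operatorname{rk}A\le(m-1)n$.

By sharpness, **two elements of $G$ that agree on $v_1,\dots,v_m$ are equal**. In particular the action is faithful, and we regard $G$ as a subset of the ring $\operatorname{End}(V)$. The map $g\mapsto gv$ is a definable bijection from $G$ to $A$, so $G$ is connected of rank $mn$.

### Step 1. Integer matrices give elements of $G$

Regard the points of $V^m$ as rows. For $M\in\mathrm{GL}_m(\mathbb Z)$, the map $x\mapsto xM$ is a definable bijection of $V^m$ commuting with $G$. So $AM$ is a generic orbit. It meets $A$, and therefore equals $A$.

Hence there is a unique $g_M\in G$ with $g_Mv=vM$. The map $M\mapsto g_M$ is a homomorphism, because
$$g_Mg_{M'}v=g_M(vM')=(g_Mv)M'=vMM'.$$

In particular, for $1\le i\le m$ and $2\le j\le m$, the group $G$ contains elements
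$$e_i\colon v_i\mapsto -v_i,\qquad s_j\colon v_1\leftrightarrow v_j,\qquad t_j\colon v_j\mapsto v_j+v_1,$$
each of which fixes the remaining entries of $v$. They satisfy the relations of the corresponding integer matrices:

- **(R1)** The $e_i$ are commuting involutions. Also $s_j^2=1$, and conjugation by $s_j$ interchanges $e_1$ and $e_j$ and fixes the other $e_k$.
- **(R2)** The element $t_j$ commutes with $e_1e_j$ and with $e_k$ for $k\ne1,j$, and $e_1t_je_1=t_j^{-1}$.
- **(R3)** $t_j\,(s_jt_j^{-1}s_j)\,t_j=s_je_1$.

The last relation is the familiar identity
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

### Step 2. Decomposing $V$

Doubling is an injective definable endomorphism of the connected group $V$, so it is bijective. The definable maps $\prod_i\frac12(1\pm e_i)$ are orthogonal idempotents with sum $1$. Thus $V$ is the direct sum of their images, which are the simultaneous eigenspaces of the $e_i$. These eigenspaces are definable and connected.

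Among them are the $m$ groups
$$U_i=\{x\in V: e_ix=-x,\ \ e_kx=x\text{ for all }k\ne i\}.$$
Since $0\ne v_i\in U_i$, each $U_i$ has rank at least 1. As $m\ge n$, it follows that
$$m=n,\qquad \operatorname{rk}U_i=1,\qquad V=U_1\oplus\dots\oplus U_n.$$

Consequently $U_i=\ker(1+e_i)$, so every element commuting with $e_i$ preserves $U_i$. By (R1), $s_j$ interchanges $U_1$ and $U_j$ and preserves the other summands.

### Step 3. The field

Let $H$ be the pointwise stabiliser of $v_2,\dots,v_n$ in $G$. The orbit of $(v_2,\dots,v_n)$ has rank at most $n(n-1)$, so $\operatorname{rk}H\ge n$. By sharpness, $h\mapsto hv_1$ is injective on $H$. Its image is therefore generic in $V$, so $H$ has degree 1 and is connected.

Since $e_1\in H$, Lemma 2 shows that the connected group
$$T=C_H(e_1)^\circ$$
is infinite. It preserves $U_1$, and $h\mapsto hv_1$ injects it into $U_1$. So $T$ has rank 1, is abelian by Fact A, and acts nontrivially on $U_1$. By Lemma 1, $U_1=Fv_1$ for a definable algebraically closed field $F$ of rank 1, and $T$ acts on $U_1$ as $F^\times$.

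Let $h\in T$ and $j\ge2$. The elements $he_j$ and $e_jh$ agree on $v_2,\dots,v_n$, because $h$ fixes these vectors. They also agree on $v_1$, because $e_j$ is the identity on $U_1$. Hence $he_j=e_jh$. Thus $T$ preserves $U_j$. It fixes $v_j\ne0$, so by Lemma 1 it acts trivially on $U_j$.

Identify $F^n$ with $V$ by the definable additive isomorphism
$$(\lambda_1,\dots,\lambda_n)\longmapsto \lambda_1v_1+\sum_{j=2}^n s_j(\lambda_jv_1).$$
Then the $v_i$ form the standard basis, the $U_i$ are the coordinate axes, and
$$T=\{\operatorname{diag}(\lambda,1,\dots,1):\lambda\in F^\times\}.$$
Since $s_j^2=1$, the element $s_j$ acts on $U_1\oplus U_j$ by interchanging the two coordinates.

### Step 4. The $t_j$ are elementary matrices

Fix $j\ge2$. Put $t=t_j$, $s=s_j$ and $N=t-1$. Then $Nv_j=v_1$, and $Nv_i=0$ for $i\ne j$.

First, $N$ is nilpotent.

- If $F$ has characteristic $p>0$, then $t^p$ fixes $v$. So $t^p=1$ and $N^p=t^p-1=0$.
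- If $F$ has characteristic $0$, then the definable group $\ker N^2$ contains the infinite subgroup $\mathbb Zv_i$ of each $U_i$. So it contains each $U_i$, and $N^2=0$.

It follows that $N$ maps every nonzero connected definable $N$-invariant subgroup $X$ onto a proper connected definable subgroup of $X$, which has smaller rank. Hence $N^{\operatorname{rk}X}X=0$.

By (R2), this applies to $U_k$ for $k\ne1,j$, and to $U_1\oplus U_j=\ker(1+e_1e_j)$. Therefore
$$NU_k=0\quad(k\ne1,j),\qquad N^2=0.$$

Now $t^{-1}=1-N$, so (R2) gives $e_1N=-Ne_1$. Since $e_1$ is the identity on $U_j$, we get $NU_j\le\ker(1+e_1)=U_1$. The group $NU_j$ is connected and contains $v_1$, so $NU_j=U_1$. Hence $NU_1=N^2U_j=0$.

Thus $t$ is the identity on every summand except $U_j$, and on $U_1\oplus U_j=F^2$ it has the form
$$t(\lambda,\mu)=(\lambda+\varphi(\mu),\,\mu)$$
for some additive map $\varphi\colon F\to F$.

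Apply both sides of (R3) to $(\lambda,0)$. On the left, $t$ fixes this vector, $st^{-1}s$ sends it to $(\lambda,-\varphi(\lambda))$, and the final $t$ leaves the second coordinate unchanged. On the right, $se_1(\lambda,0)=(0,-\lambda)$. Comparing second coordinates gives $\varphi(\lambda)=\lambda$.

Writing $E_{ab}$ for the matrix units, we have shown that
$$t_j=1+E_{1j}\qquad\text{and}\qquad s_jt_js_j=1+E_{j1}$$
as maps on $V=F^n$.

### Step 5. Conclusion

Conjugating these two elements by $T$ shows that $G$ contains $1+\lambda E_{1j}$ and $1+\lambda E_{j1}$ for all $\lambda\in F$ and $j\ge2$. For distinct $i,j\ge2$, it then contains the commutator
$$[\,1+\lambda E_{i1},\ 1+E_{1j}\,]=1+\lambda E_{ij}.$$

By Gaussian elimination, these elementary matrices together with $T$ generate $\mathrm{GL}_n(F)$. So $\mathrm{GL}_n(F)\le G$. This subgroup is definable, and it has rank $n^2$ because $\operatorname{rk}F=1$. Since $G$ is connected of rank $n^2$, we conclude that $G=\mathrm{GL}_n(F)$, acting naturally on $V=F^n$. ∎
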